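# Higgs production at the LHC in warped models: exact bounds and finiteness beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** In warped extra-dimensional models with a brane Higgs boson, Kaluza–Klein quarks and custodial partners modify the process $gg\to H$. The amplitude has so far been calculated at one loop, where it is finite. We show that it diverges at two loops if the quarks have no brane kinetic terms. We compute the divergence due to the Yukawa and Higgs self-couplings for any warp factor and any quark representations. With brane kinetic terms, the amplitude is instead finite to all orders in these couplings, and the one-loop rate obeys optimal bounds. The third generation multiplies the Standard Model rate by a factor between 1 and 4 in the minimal custodial embedding, and between 1 and 9 in an arbitrary one. The factor of four found earlier for a light $b'$ quark requires a vanishing $Hb\bar b$ coupling.

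---

The Randall–Sundrum (RS) geometry [1] relates the weak scale to the Planck scale through a warp factor. If the Standard Model (SM) fermions propagate in the bulk, their localization also accounts for their mass pattern [2]. Electroweak precision data favour a custodial bulk symmetry ${\rm SU(2)_L\times SU(2)_R\times U(1)}$ [3]. The quarks then have both Kaluza–Klein (KK) excitations and custodial partners, and all of these enter the loop that mediates $gg\to H$, the main source of Higgs bosons at the LHC.

Djouadi and Moreau [4] studied this effect by diagonalizing $5\times5$ mass matrices numerically. They found that the partner $b'$ of the right-handed top quark can raise the cross section by a factor of about four. Later work summed the full towers. For a Higgs field on the TeV brane, the amplitude contains a negative term from every quark tower [5,6], which makes LHC data sensitive to KK gluon masses as high as 20 TeV [7]. For a bulk Higgs field the sign is reversed [8]. Dey and Ray [9] observed, in a model without custodians or flavour mixing, that the towers cancel when the quarks have brane kinetic terms (BKTs).

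These are all one-loop results. For a brane Higgs boson, power counting allows a logarithmic divergence already at that order, and its absence is due to a cancellation. Ref. [6] leaves open whether the amplitude stays finite at two loops. For the related dipole operators, a two-loop divergence has been argued for by power counting [10].

In this paper we answer that question. Without BKTs the amplitude diverges at two loops, and we obtain the divergence in closed form. With BKTs it is finite to all orders in the Yukawa and quartic couplings. In the finite theory we also prove optimal one-loop bounds for any geometry, flavour structure and custodial embedding, and these contain the enhancement of Ref. [4] as a special case. The gluons are treated as external zero modes throughout. Virtual gauge bosons and gravitons are not included, and rates are compared at a fixed vacuum expectation value $v$.

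We take a conformally flat metric with fifth coordinate $z_0\le z\le z_1$, the TeV brane being at $z_1$, and any finite set of bulk quarks. After the usual rescaling of the fields, the geometry enters only through a smooth mass function $\mu(z)$ for each quark. In the RS case $\mu=c/z$, with the sign chosen so that a zero mode behaves as $z^{-c}$. Each quark has one chirality that does not vanish at $z_1$. We collect the left-handed boundary values in $\chi$ and the right-handed ones in $\psi$. The brane Lagrangian is

$$
{\cal L}=\bar\chi\, r_\chi\, i\slashed D\chi+\bar\psi\, r_\psi\, i\slashed D\psi-(\bar\chi\,Y_a\phi_a\,\psi+{\rm h.c.})+\tfrac12(\partial\phi)^2-U(\phi). \tag{1}
$$

Here $\phi_a$ are the four real Higgs components, and $U$ has the quartic term $\lambda(\phi^2)^2/4$. The matrices $Y_a$ and $r$ have the dimension of a length. By $r>0$ we mean that both BKT matrices are positive definite. We write $X=Y_a\langle\phi_a\rangle$ and $\rho={\rm rank}\,X$. As in Ref. [4], the chiralities that vanish on the brane have no Yukawa coupling.

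The Euclidean brane-to-brane propagator at $X=0$ is

$$
S_0=-\slashed D\,\frac{P(p)}{p},\qquad \frac{P(p)}{p}=\sum_n\frac{u_nu_n^\dagger}{p^2+M_n^2},\qquad p^2\equiv-\slashed D^2 , \tag{2}
$$

where $u_n$ are the boundary values of the KK wave functions, with masses $M_n$. For the $\psi$ towers we call them $w_n$. At $r=0$, the function $P=P_0$ is the ratio of the two chiral components of the bulk solution. The Dirac equation therefore gives $\partial_zP_0=p(1-P_0^2)-2\mu P_0$, with $P_0(z_0)=\infty$ if the tower has a zero mode and $P_0(z_0)=0$ otherwise. Solving at large $p$ and restoring the BKT,

$$
P_0=1-\frac{\mu}{p}+\frac{\mu^2+\mu'}{2p^2}+\dots,\qquad P^{-1}=P_0^{-1}+rp , \tag{3}
$$

with $\mu$ and $\mu'$ evaluated at $z_1$. The boundary condition at $z_0$ does not affect this expansion. For $r>0$, eqs. (2) and (3) imply that $\sum_nu_nu_n^\dagger=r^{-1}$ is finite.

Let us first derive the one-loop bounds for $r>0$. The mass matrix is $M=M_0+V$, where $M_0$ contains the KK masses and $V_{mn}=u_m^\dagger Xw_n$ is bounded and of finite rank. Order the states as $\chi$-type KK modes, zero modes and $\psi$-type KK modes. Then $M$ and $V$ are both block triangular, with diagonal blocks $(M_\chi,m_0,M_\psi)$ and $(0,m_0,0)$. The block $m_0$ is the zero-mode mass matrix of the $N$ SM quarks, which we take to be invertible.

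Let $|L_i\rangle$ and $|R_i\rangle$ be the eigenstates of mass $m_i$. Their Higgs couplings in SM units are $\kappa_i=\langle L_i|V|R_i\rangle/m_i$. If $\Pi$ projects on the $\chi$ towers, then $V=\Pi M-M\Pi$. Hence

$$
\sum_i\kappa_i={\rm Tr}\,VM^{-1}=N,\qquad \kappa_i=\langle L_i|\Pi|L_i\rangle-\langle R_i|\Pi|R_i\rangle\in[-1,1]. \tag{4}
$$

The first relation is the determinant form of the low-energy theorem [11] and extends the cancellation of Ref. [9]. The second is familiar from models with vector-like quarks [12].

Two further relations control the infinite sum. Let $\zeta_j(p)$ be the $\rho$ non-zero singular values of $Z=P_\chi^{1/2}XP_\psi^{1/2}$. Integrating out the towers gives

$$\frac{\det(p^2+M^\dagger M)}{\det(p^2+M_0^\dagger M_0)}=\det(1+Z^\dagger Z).$$

The logarithmic derivative of this identity with respect to $v$ is the first of the two relations

$$
\sum_i\frac{\kappa_i\,m_i^2}{p^2+m_i^2}=\sum_j\frac{\zeta_j^2}{1+\zeta_j^2}\le\rho,\qquad
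\sum_i|\kappa_i|\,\frac{2p\,m_i}{p^2+m_i^2}\le\sum_j\frac{2\zeta_j}{1+\zeta_j^2}\le\rho . \tag{5}
$$

To prove the second, write the boundary values of the eigenstates as $P_\chi^{1/2}\hat u_i$ and $P_\psi^{1/2}\hat w_i$. The full $\chi$ propagator has $P_\chi$ replaced by $(P_\chi^{-1}+XP_\psi X^\dagger)^{-1}$, and similarly for $\psi$. Therefore

$$
\sum_i\frac{p\,\hat u_i\hat u_i^\dagger}{p^2+m_i^2}=\frac1{1+ZZ^\dagger},\qquad \sum_i\frac{p\,\hat w_i\hat w_i^\dagger}{p^2+m_i^2}=\frac1{1+Z^\dagger Z}.
$$

In the singular basis of $Z$ one has $\kappa_im_i=\sum_j\zeta_j\hat u_{ij}^*\hat w_{ij}$. The Cauchy–Schwarz inequality in the index $i$, applied for each $j$, completes the proof.

The one-loop amplitude is ${\cal A}=\sum_i\kappa_iA(\tau_i)$, with $\tau_i=M_H^2/4m_i^2$. The usual form factor $A(\tau)=1+7\tau/30+\dots$ has positive Taylor coefficients. Let $m_*\ge M_H/2$ be the mass of the lightest new quark. For $m_i\ge m_*$,

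$$
0\le A(\tau_i)-1\le\frac{m_*^2}{m_i^2}\,[A(\tau_*)-1]\le\frac{2m_*m_i}{m_*^2+m_i^2}\,[A(\tau_*)-1].
$$

Equations (4) and (5) then give

$$
{\cal A}=N+\sum_{q\in{\rm SM}}\kappa_q\,[A(\tau_q)-1]+\delta,\qquad|\delta|\le\rho\,[A(\tau_*)-1]. \tag{6}
$$

The error bound is independent of the number of KK levels. For $M_H=125$ GeV and $m_*\geq1$ TeV it is below $10^{-3}\rho$.

We now adopt the approximation of Ref. [4]: $A=1$ for the top and the new quarks, while the other quarks are taken to be massless. The ratio of the cross section to its SM value is

$$
{\cal R}=\Big[1+\sum_{q\ne t}(1-\kappa_q)\Big]^2,\qquad 1\le{\cal R}\le\min(\rho,\,2N-1)^2 . \tag{7}
$$

The bounds $1$ and $(2N-1)^2$ follow from $|\kappa_q|\le1$. The bound $\rho^2$ follows from the first relation in (5), by sending the light masses to zero and then $p\to0$.

For the third generation, $N=2$, so ${\cal R}\le9$ in any embedding. The embedding of Ref. [4] has a single left-handed doublet, so $\rho=2$ and ${\cal R}=(2-\kappa_b)^2\le4$. This identity also holds for the truncated matrices used there. The $Hb\bar b$ coupling thus cannot remain SM-like where the rate is enhanced. For instance, $\kappa_b\ge0.9$ implies ${\cal R}\le1.21$.

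These bounds are optimal. The lower one is reached when the mixing vanishes. For the upper ones, let $m_b\to0$ by localizing $b_R$ at the Planck brane. Solving $M^\dagger|L_b\rangle=0$ gives

$$
\kappa_b=\cos^2\theta,\qquad\tan^2\theta=\sum_n\frac{|u_0^\dagger Xw_n|^2}{M_n^2}, \tag{8}
$$

where the sum runs over the massive down-type $\psi$ modes. For the $b'$ tower, the equation for $P_0$ gives

$$\sum_n\frac{|w_n|^2}{M_n^2}=\lim_{p\to0}\frac Pp=\int_{z_0}^{z_1}dz\,(z/z_1)^{2c_t}$$

for any $r$. This grows without bound as $c_t$ decreases, so $\kappa_b\to0$ and ${\cal R}\to4$.

To reach 9, let $b_R$ couple instead to an extra doublet tower without a zero mode, and only infinitesimally to the SM doublet. The same calculation for $M|R_b\rangle=0$ gives $\langle R_b|\Pi|R_b\rangle\to1$ as the $c$ parameter of that tower decreases. Then $\kappa_b\to-1$ and ${\cal R}\to9$.

To go beyond one loop we use the effective Lagrangian

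$$
{\cal L}_{\rm eff}=\frac{\alpha_s}{24\pi}\,W(\phi)\,G^a_{\mu\nu}G^{a\mu\nu},\qquad{\cal A}=\frac v2\,\frac{\partial W}{\partial v}.
$$

It suffices to take a constant $\phi$ and a constant magnetic field $B$ in the 1–2 plane. The Euclidean action density is then $\Gamma=-B^2W/24\pi^2$. We work in $d=4-2\epsilon$ dimensions, with the fifth dimension treated exactly as in Ref. [6], and drop factors of $(4\pi)^\epsilon$.

The CP-even part of a quark loop is half of what one obtains by treating $\chi\oplus\psi$ as Dirac fields, with Hermitian couplings

$$\hat Y_a=\begin{pmatrix}0&Y_a\\Y_a^\dagger&0\end{pmatrix},\qquad\hat X=\hat Y_a\phi_a .$$

With $P={\rm diag}(P_\chi,P_\psi)$, the propagator is

$$
S=-\slashed D f+g,\qquad pf=(1+P\hat XP\hat X)^{-1}P,\qquad g=pf\hat XP . \tag{9}
$$

For any function $h(p)$ we define $\tilde h$ by $h=\int_0^\infty ds\,\tilde h(s)e^{-sp^2}$. We also write the large-$p$ expansions as $pf=\sum_j\alpha_jp^{-j}$ and $g=\sum_j\gamma_jp^{-j}$.

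At one loop, $\Gamma_1=-\frac12{\rm Tr}\,F$ with $F=\ln\det(1+Z^\dagger Z)$. The heat trace per unit volume is $4(4\pi s)^{-d/2}sB\coth sB$, so

$$
W_1=\int ds\,s^\epsilon\tilde F(s)\ \to\ F(0)-F(\infty), \tag{10}
$$

up to a $v$-independent infrared term. For $r>0$, $F(\infty)=0$ and we recover the sum rule (4). For $r=0$, the amplitude has the additional term $-{\rm Tr}\,[X^\dagger X(1+X^\dagger X)^{-1}]\simeq-T$, where $T\equiv{\rm Tr}\,X^\dagger X$. This is the suppression found in Refs. [5–7].

At two loops, with $\Delta_{ab}$ the Higgs propagator,

$$
\Gamma_2=\frac14\int d^dx\,\Delta_{ab}(x)\,{\rm tr}\big[\hat Y_aS(x,0)\hat Y_bS(0,x)\big]. \tag{11}
$$

Up to a phase that cancels in (11), Schwinger's kernels [13] are

$$
e^{-sp^2}(x,0)=K_s\,e^{sB\Sigma},\qquad \slashed De^{-sp^2}(x,0)=-K_s\Big[\frac{\slashed x_\parallel}{2s}\,e^{sB\Sigma}+\frac{B\slashed x_\perp}{2\sinh sB}\Big],
$$

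$$
K_s=\frac{1}{(4\pi s)^{d/2}}\frac{sB}{\sinh sB}\exp\Big[-\frac{x_\parallel^2}{4s}-\frac{Bx_\perp^2}{4}\coth sB\Big].
$$

Here $x_\perp$ lies in the 1–2 plane and $\Sigma$, with eigenvalues $\pm1$, is the spin in that plane. Let $I$ be the Dirac trace of two kernels with $\slashed D$, at proper times $s$ and $t$, and $J$ that of two kernels without it. Keeping the order $B^2$ and averaging $x_\perp^2\to2x^2/d$, we find

$$
\begin{aligned}
I&=-4B^2k_sk_t\,\xi\Big[\frac{d-4}{3d}\Big(\frac st+\frac ts\Big)+\frac{d-2}{d}-\frac{2\xi}{3d\,\sigma}\Big],\\
J&=4B^2k_sk_t\Big[\frac{s^2+t^2}{3}+st-\frac{2(s+t)\,\xi}{3d}\Big],
\end{aligned} \tag{12}
$$

where $\xi=x^2/4$, $\sigma=st/(s+t)$ and $k_s=(4\pi s)^{-d/2}e^{-\xi/s}$.

Consider first a massless Higgs propagator, $\Delta=\Gamma(d/2-1)(4\pi)^{-d/2}\xi^{1-d/2}$. The $x$ integrals are

$$
\int d^dx\,\Delta\,k_sk_t\,\xi^j=\frac{2\,j!\,\sigma^{j+1}}{(d-2)(4\pi)^d(st)^{d/2}} .
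$$

We introduce the notation $\langle h,h'\rangle=\sum_a{\rm tr}(\hat Y_ah\hat Y_ah')$ and the one-loop integrals

$$\bar f=\int ds\,s^{\epsilon-1}\tilde f,\qquad\bar g=\int ds\,s^{\epsilon-1}\tilde g,\qquad g_\epsilon=\int ds\,s^\epsilon\tilde g .$$

Equation (11) becomes

$$
16\pi^2W_2=\frac{d-4}{d(d-2)}\langle\bar f,\bar f\rangle-\frac{2\langle\bar g,g_\epsilon\rangle}{d-2}+\frac1d\int ds\,dt\,(st)^\epsilon\Big[\frac{\langle\tilde f(s),\tilde f(t)\rangle}{(s+t)^2}-\frac{\langle\tilde g(s),\tilde g(t)\rangle}{s+t}\Big]. \tag{13}
$$

The constant $\gamma_0$ is omitted from $\tilde g$, because it multiplies $\Delta(0)=0$.

As a check, apply (13) to the SM top quark, for which $\tilde f=e^{-sm_t^2}$ and $\tilde g=\hat Xe^{-sm_t^2}$. In units of $m_t^2/16\pi^2v^2$, the Higgs, neutral Goldstone and charged Goldstone bosons contribute $9/2$, $-7/2$ and $-1$ to the coefficient of $\ln m_t^2$. Mass renormalization adds $-3$, $1$ and $-1$. The total, $-3$, agrees with the quantity $\delta_1+\delta_2$ of Djouadi and Gambino [14].

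Returning to five dimensions, we must subtract the subdivergences. The quark loop is finite at order $B^2$, by eq. (10). A subgraph made of one quark line and one massless Higgs line has a pole only through the $1/p^2$ terms of $f$ and $g$. The other terms give integrands that are odd in the loop momentum, scaleless or convergent. The counterterms are therefore

$$
\delta r=-\frac{\hat Y_a\alpha_1\hat Y_a}{32\pi^2\epsilon},\qquad\delta\hat X=\frac{\hat Y_a\gamma_2\hat Y_a}{16\pi^2\epsilon}. \tag{14}
$$

The first is a radiatively generated BKT [15], here including its dependence on $\phi$. They change $F$ by ${\rm tr}(\delta r\,p^2f+\delta\hat X\,g)$. Inserting this in (10) and integrating the first term by parts gives

$$
16\pi^2\,\delta W_1=\tfrac12\langle\alpha_1,\bar f\rangle+\frac1\epsilon\langle\gamma_2,g_\epsilon\rangle . \tag{15}
$$

We can now extract the divergence at $r=0$. It depends only on the expansion (3), so we may choose the boundary conditions at $z_0$ to remove all zero modes and avoid infrared poles. At small $s$, the term $p^{-j}$ corresponds to $s^{j/2-1}/\Gamma(j/2)$. Thus $\bar f=\alpha_1/\epsilon+{\cal O}(1)$, $\bar g=\gamma_2/\epsilon+{\cal O}(1)$, and $g_\epsilon$ is finite.

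The poles containing $g_\epsilon$ cancel between (13) and (15). Those containing $\bar f$ add up to $(-\frac14+\frac12)\langle\alpha_1,\alpha_1\rangle/\epsilon$. In the double integral of (13), set $s=\ell y$ and $t=\ell(1-y)$. The terms proportional to $\ell^{2\epsilon-1}$ give $1/2\epsilon$, and their $y$ integrals are beta functions that cancel the gamma functions. The pole of this part is

$$\frac{2\langle\alpha_0,\alpha_2\rangle+\langle\alpha_1,\alpha_1\rangle-\langle\gamma_1,\gamma_1\rangle}{8\epsilon}.$$

The self-coupling enters through the term $-\partial_a\partial_bU/q^4$ in the expansion of $\Delta_{ab}$ at large momentum $q$. At order $Y^2$ it multiplies the large-$q$ limit of the quark loop, in which $P\to1$ and $\tilde f=(\pi s)^{-1/2}$. From (12),

$$
\int\frac{ds\,dt}{\pi\sqrt{st}}\,I=-\frac{4B^2}{\pi(4\pi)^d}\,\Gamma\Big(\frac{d-1}2\Big)^2\,\frac{(d-4)(3d-5)}{3d(d-3)}\;\xi^{2-d}. \tag{16}
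$$

The Fourier transform of $\xi^{2-d}$ is $(4\pi)^{d/2}\Gamma(\epsilon)(q^2)^{-\epsilon}/\Gamma(d-2)$. The factor $d-4$ in (16) cancels this pole, which is the one-loop cancellation. It leaves, however, the finite remainder $\frac76B^2(q^2)^{-\epsilon}/16\pi^2$, which does not fall off with $q$.

Closing the Higgs loop therefore gives $\int d^dq\,(2\pi)^{-d}q^{-4-2\epsilon}$, whose ultraviolet pole is $1/32\pi^2\epsilon$. There is no subdivergence at this order, since the subgraph with one quark line is odd in its loop momentum. Gauge invariance gives ${\rm tr}\,\hat Y_a\hat Y_b=2T\delta_{ab}/\phi^2$, and $\partial_a\partial_aU$ contains $6\lambda\phi^2$.

Collecting all terms, the two-loop amplitude retains a pole $\omega/\epsilon$ after all subdivergences have been removed, with

$$
\boxed{\;16\pi^2\,\omega=\frac{21}{8}\,\lambda\,T+\frac18\Big[2\langle\alpha_0,\alpha_2\rangle+3\langle\alpha_1,\alpha_1\rangle-\langle\gamma_1,\gamma_1\rangle\Big]_{\phi^2}\;} \tag{17}
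$$

The subscript selects the term of order $\phi^2$. Corrections suppressed by further powers of $v$ or $M_H$ over the KK scale are omitted.

Equation (17) holds for any warp factor, flavour structure and representations. Its first term is non-zero whenever $\lambda\neq0$ and the quarks couple to the Higgs field, so the amplitude is not finite at two loops. Gauge loops depend on independent couplings and cannot cancel it identically. The same conclusion applies to the model of Ref. [6]. The additional Yukawa coupling of that model alters the boundary conditions only at third order in $\phi$, and so leaves the $\lambda T$ term unchanged.

For the multiplets of Ref. [4], take one ${\rm SU(2)_L}$ doublet and one ${\rm SU(2)_R}$ doublet, with $Y_a=Y(1,i\vec\tau)/\sqrt2$. Then

$$T=Y^2v^2,\qquad\hat Y_a\hat Y_a=2Y^2,\qquad\hat Y_a\hat X\hat Y_a=-Y^2\hat X .$$

Inserting (3) and (9) in (17) gives

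$$
\omega=\frac{T}{16\pi^2}\Big\{\frac{21}{8}\lambda-\frac{Y^2}{4}\Big[11(\mu_\chi^2+\mu_\psi^2)+30\,\mu_\chi\mu_\psi+4(\mu_\chi'+\mu_\psi')\Big]\Big\}. \tag{18}
$$

In the RS metric the square bracket equals $[11(c_\chi^2+c_\psi^2)+30c_\chi c_\psi-4(c_\chi+c_\psi)]/z_1^2$.

The pole requires a brane counterterm $\phi^2G^a_{\mu\nu}G^{a\mu\nu}$. If its coefficient vanishes at a scale $\Lambda$, it contributes $4\omega\ln(\Lambda/M_{\rm KK})$ to the amplitude at the KK scale $M_{\rm KK}$. Unlike the one-loop term $-T$, this depends on the fermion localization, and it need not be small. For light quarks with $c_\chi=c_\psi=0.6$ and $Y=3z_1$, the largest Yukawa coupling considered in Ref. [7], it is about $0.8\ln(\Lambda/M_{\rm KK})$ times the one-loop term. Limits derived from $-T$ thus constrain its sum with a running coupling that the model does not fix.

The situation is different for $r>0$. That BKTs give brane interactions a four-dimensional ultraviolet behaviour was pointed out in Ref. [16], and eq. (2) turns this into a short all-order argument. Since $\sum_nu_nu_n^\dagger=r^{-1}$, every quark line is a superposition of the propagators $-\slashed D/(p^2+M_n^2)$ with positive weights of finite sum. Each denominator is at least as large as its massless value, and no mass appears in a numerator. A line with a total of $j$ gluon insertions and momentum derivatives is therefore bounded at large $p$ by ${\rm const}/p^{1+j}$, uniformly in $M_n$. The same bound holds after summing over $n$.

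Every graph and subgraph then has a degree of divergence of at most $4-E_\phi-E_g-\frac32E_q$, where the $E$ count its external Higgs, gluon and quark legs. By Weinberg's theorem and the usual subtraction procedure [17], removing Taylor polynomials of that degree makes all graphs convergent. Background gauge invariance assembles these polynomials into brane operators of dimension at most four. They are the terms of eq. (1) and the $\phi$-independent gluon terms. The operator $\phi^2G^a_{\mu\nu}G^{a\mu\nu}$ has dimension six and needs no counterterm. Hence, for $r>0$, the $gg\to H$ amplitude is finite to all orders in $Y$ and $\lambda$ once the couplings in (1) are renormalized.

Equation (13) shows what replaces the divergence. Consider towers without zero modes, so that $g(0)=0$ and $g_\epsilon={\cal O}(\epsilon)$. At order $\phi^2$, the first two terms of (13) cancel against (15), finite parts included. With $\hat Z_a=P^{1/2}\hat Y_aP^{1/2}$ and $\hat Z=\phi_a\hat Z_a$, the remainder is

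$$
W_2=-\frac1{64\pi^2}\int_0^\infty dp^2\sum_a{\rm tr}\big[2\hat Z^2\hat Z_a^2+\hat Z\hat Z_a\hat Z\hat Z_a\big]. \tag{19}
$$

The integral converges because $P\sim1/rp$. It is negative in every embedding, since $|{\rm tr}\,\hat Z\hat Z_a\hat Z\hat Z_a|\le{\rm tr}\,\hat Z^2\hat Z_a^2$ for Hermitian matrices.

For the two doublets above, with a common $r\ll1/M_{\rm KK}$, the integral is dominated by $p\sim1/r$, where $P=1/(1+rp)$ in any geometry. One finds

$$
W_2=-\frac{3Y^2T}{32\pi^2}\int_0^\infty\frac{dp^2}{(1+rp)^4}=-\frac{T}{32\pi^2}\,\frac{Y^2}{r^2}. \tag{20}
$$

The suppression $-T$ thus reappears at two loops, multiplied by a loop factor in the canonically normalized coupling $Y/r$. It reaches its $r=0$ size only when that coupling is strong. The bounds (7) are one-loop statements and receive corrections of this order. When zero modes are present, the top Yukawa coupling and the Higgs normalization receive finite corrections of the same order, which we have not evaluated.

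In conclusion, whether $gg\to H$ is calculable in a warped model with a brane Higgs boson depends on the quark brane kinetic terms. Without them, one-loop finiteness does not survive at two loops, and the divergence due to the Yukawa and quartic couplings is given by eq. (17). With them, the amplitude is finite to all orders in these couplings. The one-loop rate is then fixed by the Higgs couplings of the SM quarks, up to the small error in eq. (6). A light $b'$ quark can enhance it by at most a factor of four in the minimal embedding, and the third generation by at most a factor of nine in any embedding. In both cases the enhancement comes with a modified $Hb\bar b$ coupling, which can be tested directly at the LHC.
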